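\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assu}{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{t_{\rm mix}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Necessary and sufficient conditions for the convergence\\ of mixing times of random walks on finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the stationary random walks on a sequence of finite graphs have a scaling limit. We show that the total variation mixing times converge from all initial distributions if and only if every set occupying a fixed fraction of each macroscopic region is hit in negligible time. For $L^p$-mixing times with $p>1$, the exact additional requirement is a heat kernel upper bound. The worst-case mixing times then converge as well. This contains the theorem of Croydon, Hambly and Kumagai, and needs neither convergence of the graphs as metric spaces nor uniform convergence of heat kernels. As applications, we determine exactly when worst-case mixing times converge for bounded positive i.i.d.\ conductances on the torus, and for graphs with a compact Gromov-Prohorov limit in the resistance metric.
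\end{abstract}

\section{Introduction}

When the random walks on a sequence of finite graphs have a scaling limit, one expects their rescaled mixing times to converge to that of the limiting process. This is not automatic, because mixing is measured from the worst starting point and in a norm that sees individual vertices. Croydon, Hambly and Kumagai \cite[Theorem 1.4]{CHK} proved it when the graphs converge to a compact metric measure space and their heat kernels converge uniformly to a continuous limit. Later work has supplied this hypothesis in more cases. In particular, Gromov-Hausdorff-Prohorov convergence in the resistance metric gives convergence of the processes \cite{Cro} and equicontinuity of the heat kernels \cite{Noda}. Cabezas, Croydon and Fribergh \cite[Theorem 1.6]{CCF} recently followed this route for high-dimensional critical percolation clusters. For metastable processes, see \cite{Lee}. In another direction, hitting times of large sets determine the mixing time of a reversible chain up to constant factors \cite{Ald,Oli,PS}, and they characterize cutoff \cite{BHP}.

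Our aim is to replace uniform heat kernel convergence by a hitting time condition that is both necessary and sufficient. The following example shows what is gained. Let $G^N$ be the torus $\T_N=(\Z/N\Z)^d$, $d\geq2$, with i.i.d.\ edge weights $\omega_e\in(0,1]$, and set
\[\Phi(u):=\bP(\omega_e\leq u),\qquad \theta:=\frac{d}{8d-4}.\]
Whatever the law of the weights, the corresponding walk on $\Z^d$ rescales, in almost every environment, to a non-degenerate isotropic Brownian motion with deterministic variance \cite{BP,Mat}. Write $\tm^p(\T^d;\eps)$ for the $L^p$-mixing time of this Brownian motion on the unit torus. (Mixing times are defined below.)

\begin{thm}\label{rcm}
Fix $p\in[1,\infty]$ and $\eps\in(0,2)$. Then $N^{-2}\tm^p(G^N;\eps)\to\tm^p(\T^d;\eps)$ in probability if and only if, as $u\to0$,
\[\Phi(u)=o(u^\theta)\quad\text{when }p=1,\qquad \Phi(u)=o\big((u/\log(1/u))^\theta\big)\quad\text{when }p>1.\]
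\end{thm}

The exponent $\theta$ was identified by Boukhadra, Kumagai and Mathieu \cite{BKM}, who proved a local limit theorem on $\Z^d$ when $\Phi(u)\sim u^a$ with $a>\theta$. Convergence times for a related model on the torus were estimated in \cite{FM}. Between the two thresholds of Theorem \ref{rcm}, the total variation mixing time converges and no other $L^p$-mixing time does. This range is therefore inaccessible to any argument based on uniform heat kernel convergence.

We now describe the general setting. For each $N$, let $G^N$ be a finite connected weighted graph with vertex set $V_N$. Its discrete time random walk $X^N$ has transition operator $P_N$ and invariant probability measure $\pi^N$. As in \cite{CHK}, we remove parity effects by using
\[Q^N_m:=\tfrac12(P_N^m+P_N^{m+1}),\]
whose kernel with respect to $\pi^N$ is $q^N_m(x,y)$. Non-integer values of $m$ are rounded down. Norms and inner products are taken with respect to the invariant measure, and a \emph{density} is a non-negative function with integral one. For an initial density $h$, set
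\[\tm^{N,p}(h;\eps):=\inf\{m\geq1:\|Q^N_mh-1\|_p\leq\eps\}.\]
The worst-case quantities are
\[D^N_p(m):=\max_h\|Q^N_mh-1\|_p,\qquad \tm^p(G^N;\eps):=\max_h\tm^{N,p}(h;\eps).\]
Both maxima are attained at point masses. The mixing time of \cite{CHK} is the case $\eps=1/4$.

For the limit, let $F$ be a complete separable metric space, and $\pi$ a Borel probability measure on $F$ that is not a point mass. Let $P_t=e^{-t\Delta}$ be a strongly continuous semigroup of self-adjoint Markov operators on $L^2(\pi)$ whose invariant functions are precisely the constants. Set
\[D_p(t):=\sup_h\|P_th-1\|_p,\qquad \tm^p(F;\eps):=\inf\{t>0:D_p(t)\leq\eps\},\]
where the supremum is over densities. If $F$ is compact, $\pi$ has full support and there is a continuous transition density, then $D_p(t)=\sup_x\|q_t(x,\cdot)-1\|_p$. An \emph{entrance law} is a family of densities $h=(h_t)_{t>0}$ with $P_sh_t=h_{s+t}$; the basic example is $h_t=q_t(x,\cdot)$. Its mixing time is $\tm^p(h;\eps):=\inf\{t>0:\|h_t-1\|_p\leq\eps\}$.

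We assume only that the two-time distributions of the stationary walks converge.

\begin{assu}\label{A}
There exist $\gamma(N)\to\infty$ and maps $\phi_N:V_N\to F$ such that
\[\ip{f\circ\phi_N}{Q^N_{\gamma(N)t}(g\circ\phi_N)}\to\ip{f}{P_tg},\qquad\forall f,g\in C_b(F),\ t>0.\]
\end{assu}

For $A\subseteq V_N$, let $\sigma_A:=\inf\{m\geq0:X^N_m\in A\}$ and $H_N(A):=\gamma(N)^{-1}\max_x\bE_x\sigma_A$. Call a sequence of sets $A_N\subseteq V_N$ \emph{pervasive} if there is a $c>0$ such that
\[\liminf_{N\to\infty}\pi^N(A_N\cap\phi_N^{-1}(U))\geq c\,\pi(U)\qquad\text{for every open }U\subseteq F.\]
The conditions of interest are the following.
\begin{itemize}
\item[(H)] $H_N(A_N)\to0$ for every pervasive sequence $(A_N)$.
\item[(T)] $H_N(A_N)\to0$ whenever $\pi^N(A_N)\to1$.
\item[(B)] $\limsup_N\max_{x,y}q^N_{\gamma(N)t}(x,y)<\infty$ for every $t>0$.
\end{itemize}
Condition (T), a special case of (H), says that there are no traps. Finally, let $\lambda^N_0\leq\lambda^N_1\leq\cdots$ and $\lambda_0\leq\lambda_1\leq\cdots$ be the min-max values of $I-P_N$ and $\Delta$, continued by $\infty$ when the dimension is finite. Our main result is as follows.

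\begin{thm}\label{main}
Under Assumption \ref{A}, the following are equivalent for each $p\in[1,\infty]$.
\begin{itemize}
\item[(a)] Condition (H) holds, and so does (B) if $p>1$.
\item[(b)] $\gamma(N)\lambda^N_k\to\lambda_k$ for every $k$, and in addition (T) holds if $p=1$, and (B) holds if $p>1$.
\item[(c)] Every sequence of initial densities $h^N$, indexed by an infinite set of $N$, has a subsequence along which, for some entrance law $h$ with values in $L^p(\pi)$,
\begin{equation}\label{cconv}
\ip{Q^N_{\gamma(N)t}h^N}{g\circ\phi_N}\to\ip{h_t}{g},\qquad \gamma(N)^{-1}\tm^{N,p}(h^N;\eps)\to\tm^p(h;\eps),
\end{equation}
for all $g\in C_b(F)$ and $t,\eps>0$.
\end{itemize}
When these statements hold,
\begin{equation}\label{worst}
\gamma(N)^{-1}\tm^p(G^N;\eps)\to\tm^p(F;\eps),\qquad\forall\eps>0.
\end{equation}
The limit is finite, and it is positive for $\eps<1$.
\end{thm}

Subsequences appear in (c) only because the initial laws are arbitrary. For instance, if the walks started from roots $\rho^N$ converge to the limiting process started from $\rho$, then (c) gives convergence of the mixing times from $\rho^N$ along the whole sequence.

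\begin{rem}
Theorem \ref{main} contains \cite[Theorem 1.4]{CHK}. Under the hypotheses of that result $\gamma(N)\to\infty$, since otherwise $q_t$ would be affine in $t$ near $0$, and so bounded, contrary to \cite[Lemma 3.1]{CHK}. By \cite[Lemma 2.2]{CHK}, the spaces embed in a common one in which the sets and measures converge and the kernels converge uniformly. This gives Assumption \ref{A} and (B). It also gives $\liminf_N\min_xQ^N_{\gamma(N)t}1_{A_N}(x)\geq c$ for pervasive $(A_N)$ and every $t>0$, so (H) follows from \eqref{hit} below.
\end{rem}

One may ask whether worst-case mixing times, or mixing times from single vertices, already force (a). We show that vertices suffice for $1<p<\infty$. For $p=1$ the answer depends on the limit: for Brownian motion on $\T^d$, vertices suffice if and only if $d\leq2$. The counterexample for $d\geq3$ shows that \eqref{worst} does not imply (a) in general. It does imply (a) for graphs with a compact Gromov-Prohorov limit in the resistance metric (Theorem \ref{res}).

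Section \ref{semi} develops the consequences of Assumption \ref{A}, and Section \ref{mix} proves Theorem \ref{main}. The converse questions are treated in Section \ref{nec}. Section \ref{ex} contains the result on resistance metrics and the proof of Theorem \ref{rcm}.

\section{Convergence of semigroups}\label{semi}

Assumption \ref{A} is in force throughout Sections \ref{semi}--\ref{nec}. We write $\gamma$ for $\gamma(N)$ and $g$ for $g\circ\phi_N$, and allow sequences to be indexed by any infinite set of $N$. Taking $g=1$ in the assumption shows that $\pi^N\circ\phi_N^{-1}\to\pi$ weakly. The next definitions and lemma use only this fact. They are $L^1$ versions of notions of Kuwae and Shioya \cite{KS}.

Let $f^N$ be functions on $V_N$, and $f\in L^1(\pi)$. The sequence $(f^N)$ is \emph{uniformly integrable} if $\lim_{K\to\infty}\limsup_N\|(|f^N|-K)_+\|_1=0$. It converges \emph{weakly}, written $f^N\wto f$, if it is uniformly integrable and $\ip{f^N}{g}\to\ip fg$ for all $g\in C_b(F)$. It converges \emph{strongly}, written $f^N\to f$, if
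\[\limsup_N\|f^N-g\|_1\leq\|f-g\|_1,\qquad\forall g\in C_b(F).\]
Equivalently, both sides of this inequality can be made arbitrarily small by a common choice of $g$.

\begin{lem}\label{basic}
(i) A uniformly integrable sequence has a weakly convergent subsequence. Every $f\in L^1(\pi)$ is the strong limit of a sequence with $\|f^N\|_\infty\leq\|f\|_\infty$.\\
(ii) Strong convergence implies weak convergence, and is preserved by linear combinations and by composition with Lipschitz functions. If $f^N\wto f$, $k^N\to k$ and $(k^N)$ is uniformly bounded, then $\ip{f^N}{k^N}\to\ip fk$.\\
(iii) If $f^N\wto f$, then $\|f\|_p\leq\liminf_N\|f^N\|_p$ for every $p\in[1,\infty]$.
\end{lem}
\begin{proof}
(i) The images in $F$ of the measures $f^N_\pm\pi^N$ are tight. A limit point is dominated by $K\pi$ plus a measure whose mass vanishes as $K\to\infty$, and so it is absolutely continuous. For the second claim, take $g_j\in C_b(F)$ with $g_j\to f$ in $L^1(\pi)$ and $|g_j|\leq\|f\|_\infty$. Then set $f^N=g_{j(N)}$, where $j(N)\to\infty$ slowly.

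(ii) Replace each strongly convergent sequence by a nearby $g\in C_b(F)$. For the last claim, if $|k^N|,|g|\leq M$, the error is at most $K\|k^N-g\|_1+2M\|(|f^N|-K)_+\|_1$.

(iii) Test against $C_b(F)$ and use duality.
\end{proof}

Set $\Delta_N:=\gamma(I-P_N)$, $\cE^N(f,g):=\ip{f}{\Delta_Ng}$ and $\cE^N(f):=\cE^N(f,f)$. On the eigenspace of $P_N$ with eigenvalue $\beta\in[-1,1]$, the operator $Q^N_m$ multiplies by $\beta^m(1+\beta)/2$. Elementary bounds on this function show that, if $m/\gamma\to t\in(0,\infty)$, then
\begin{equation}\label{spec}
\|Q^N_m-e^{-t\Delta_N}\|_{2\to2}\to0,\qquad \cE^N(Q^N_mf)\leq\frac\gamma m\|f\|_2^2,\qquad \ip{f}{f-Q^N_mf}\leq\frac{m+1}{\gamma}\cE^N(f).
\end{equation}
The following Rellich-type condition rules out slow modes that are invisible in $F$.
\begin{itemize}
\item[(R)] If $(u^N)$ is uniformly bounded, $\sup_N\cE^N(u^N)<\infty$ and $u^N\wto0$, then $\|u^N\|_2\to0$.
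\end{itemize}

\begin{lem}\label{smooth}
Let $m/\gamma\to t\in(0,\infty)$.\\
(i) If $f^N$ converges to $f$ weakly, or strongly, then $Q^N_mf^N$ converges to $P_tf$ in the same sense.\\
(ii) If (R) holds and $f^N\wto f$, then $Q^N_mf^N\to P_tf$.\\
(iii) If $\|Q^N_{\gamma s}u^N\|_1\to0$ for every $s>0$ and every uniformly bounded $u^N\wto0$, then (R) holds.
\end{lem}
\begin{proof}
(i) For $g,g'\in C_b(F)$, expanding the square and applying \eqref{spec} and Assumption \ref{A} gives
\begin{equation}\label{l2}
\|Q^N_mg-g'\|_2\to\|P_tg-g'\|_2.
\end{equation}
Hence $Q^N_mg\to P_tg$. The strong case follows because the operators contract $L^1$. They also preserve uniform integrability, so the weak case follows from self-adjointness and Lemma \ref{basic}(ii).

(ii) If $(f^N)$ is uniformly bounded, choose uniformly bounded $k^N\to f$. By (i) and \eqref{spec}, condition (R) applies to $Q^N_m(f^N-k^N)$, which gives the claim. In general, fix $\eta>0$ and take uniformly bounded truncations $\bar f^N$ with $\limsup_N\|f^N-\bar f^N\|_1\leq\eta$. Every subsequence has a further one along which $\bar f^N\wto\bar f$, where $\|f-\bar f\|_1\leq\eta$. Along it, $\limsup\|Q^N_mf^N-g\|_1\leq\|P_tf-g\|_1+2\eta$ for all $g\in C_b(F)$. This suffices, as $\eta$ is arbitrary.

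(iii) For $u^N$ as in (R), the last bound in \eqref{spec} gives $\limsup_N\|u^N\|_2^2\leq s\sup_N\cE^N(u^N)$ for every $s>0$.
\end{proof}

Apply part (i) and Lemma \ref{basic}(iii) to bounded continuous densities, renormalized on $V_N$. These are dense among all densities, and $h\mapsto\|P_th-1\|_p$ is lower semicontinuous on $L^1(\pi)$. Therefore
\begin{equation}\label{lower}
D_p(t)\leq\liminf_ND^N_p(\gamma t),\qquad\text{and so}\qquad\tm^p(F;\eps)\leq\liminf_N\gamma^{-1}\tm^p(G^N;\eps).
\end{equation}

\section{Convergence of $L^p$-mixing times}\label{mix}

\subsection{Hitting times and eigenvalues}

We use two standard inequalities. The first is
\begin{equation}\label{hit}
H_N(A)\min_x\bP_x(\sigma_A\leq m)\leq m/\gamma,
\end{equation}
which follows from $\bE_x\sigma_A\leq m+\bP_x(\sigma_A>m)\max_y\bE_y\sigma_A$ at a maximizing $x$. It is usually combined with $Q^N_m1_A(x)\leq\bP_x(\sigma_A\leq m+1)$. The second is
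\begin{equation}\label{fk}
\|f\|_2^2\leq H_N(A)\,\cE^N(f)\qquad\text{if }f=0\text{ on }A,
\end{equation}
which holds because the Green operator of the walk killed on $A$ is self-adjoint and has norm $\gamma H_N(A)$ on $L^\infty$.

In the next lemma, the use of a maximal inequality to pass from hitting times to fixed times comes from \cite{BHP}.

\begin{lem}\label{ui}
(i) If (T) holds and $m/\gamma\to t>0$, then
\[\lim_{K\to\infty}\limsup_N\sup_h\|(P_N^mh-K)_+\|_1=0,\]
where the supremum is over densities.\\
(ii) Condition (B) implies (T).\\
(iii) If $p>1$ and $\limsup_ND^N_p(\gamma t)<\infty$ for every $t>0$, then (B) holds.
\end{lem}
\begin{proof}
(i) Let $\tau_N(\delta):=\max\{H_N(A):\pi^N(A)\geq1-\delta\}$. Condition (T) is equivalent to $\lim_{\delta\to0}\limsup_N\tau_N(\delta)=0$. Set
\[B:=\{P_N^mh>K\},\qquad A:=\Big\{\sup_{k\geq0}P_N^k1_B\leq\eta\Big\}.\]
Starr's inequality \cite{Sta} states that $\|\sup_{k\geq0}|P^{2k}f|\|_2\leq2\|f\|_2$ for any reversible transition operator $P$. Applied to $1_B$ and $P_N1_B$, it gives $\pi^N(A^c)\leq8/(K\eta^2)$. By the strong Markov property at $\sigma_A$,
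\[\|(P_N^mh-K)_+\|_1\leq\max_x\bP_x(X^N_m\in B)\leq\eta+\frac\gamma m\,\tau_N\Big(\frac{8}{K\eta^2}\Big).\]
Let $N\to\infty$, then $K\to\infty$, then $\eta\to0$.

(ii) If $\pi^N(A_N)\to1$, then (B) gives $\min_xQ^N_{\gamma t}1_{A_N}(x)\to1$. By \eqref{hit}, $\limsup_NH_N(A_N)\leq t$ for every $t>0$.

(iii) Decreasing $p$, we may assume $p=n/(n-1)$ for an integer $n\geq2$. Let $m=\lfloor\gamma t\rfloor$. Since $P_N^m\leq2Q^N_m$ entrywise, $\|P_N^m\|_{1\to p}=\|P_N^m\|_{n\to\infty}\leq C$. Riesz-Thorin interpolation gives $\|P_N^m\|_{n/j\to n/(j-1)}\leq C$ for $j=1,\dots,n$. Hence $\|P_N^{nm}\|_{1\to\infty}\leq C^n$, and $t$ is arbitrary.
\end{proof}

\begin{propn}\label{split}
Condition (H) holds if and only if both (T) and (R) hold.
\end{propn}
\begin{proof}
Assume (H); only (R) needs proof. Take $u^N$ as in (R), with $|u^N|\leq1$. For $\eta>0$, the sets $A_N:=\{u^N\leq\eta\}$ satisfy
\[1_{A_N}\geq\frac{\eta-u^N}{1+\eta}\wto\frac{\eta}{1+\eta},\]
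so they are pervasive. By \eqref{fk}, $\|(u^N-\eta)_+\|_2^2\leq H_N(A_N)\cE^N(u^N)\to0$. The same holds for $-u^N$, and (R) follows.

Conversely, assume (T) and (R), and let $(A_N)$ be pervasive with constant $c$. Passing to a subsequence, we may suppose that $1_{A_N}\wto a\geq c$. For $t>0$, Lemma \ref{smooth}(ii) gives $Q^N_{\gamma t}1_{A_N}\to P_ta\geq c$. The set $\{Q^N_{\gamma t}1_{A_N}\geq c/2\}$ therefore has measure tending to $1$. By (T), it is hit by time $\gamma t$ with probability tending to $1$, uniformly in the starting point. Thus $\min_x\bP_x(\sigma_{A_N}\leq2\gamma t+1)\geq c/3$ for large $N$, and \eqref{hit} gives $\limsup_NH_N(A_N)\leq6t/c$. Now let $t\to0$.
\end{proof}

The properties of the limit that we need do not have to be assumed.

\begin{lem}\label{limit}
(i) If $f\in L^1(\pi)$ is non-zero and has mean zero, then $|P_tf|<P_t|f|$ a.e., for every $t>0$.\\
(ii) If (T) holds, then $D_1(t)\to0$ as $t\to\infty$, and $\Delta$ has discrete spectrum.
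\end{lem}
\begin{proof}
(i) A positivity preserving self-adjoint semigroup with a simple, strictly positive ground state is positivity improving \cite[Theorem XIII.44]{RS}. So $P_tf_+$ and $P_tf_-$ are both positive a.e.

(ii) By Lemmas \ref{smooth}(i) and \ref{ui}(i), the functions $P_th$ are uniformly integrable as $h$ ranges over bounded continuous densities, and hence over all densities. Thus $P_t$ is weakly compact on $L^1(\pi)$. A product of two such operators is compact \cite[Corollary VI.8.13]{DS}, so every $P_t$, $t>0$, is compact on $L^1(\pi)$. As $t\to\infty$, $P_tf\to\ip f1$ uniformly on compact subsets of $L^1(\pi)$, which gives $D_1(t)\to0$. Finally, the image of the unit ball of $L^2$ under $P_t$ is precompact in $L^1$, and the squares $(P_tf)^2\leq P_t(f^2)$ are uniformly integrable. It is therefore precompact in $L^2$.
\end{proof}

The next result is a variant of the relation between compact and spectral convergence in \cite{KS}.

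\begin{propn}\label{eig}
Suppose (T) holds. Then (R) holds if and only if $\gamma\lambda^N_k\to\lambda_k$ for every $k$.
\end{propn}
\begin{proof}
Approximate orthonormal eigenfunctions of $\Delta$ in $L^2(\pi)$ by elements of $C_b(F)$, letting the approximation improve slowly with $N$. By \eqref{spec} and \eqref{l2}, this gives functions $f^N_j$ with
\[\ip{f^N_i}{f^N_j}\to\delta_{ij},\qquad\|e^{-\Delta_N}f^N_j-e^{-\lambda_j}f^N_j\|_2\to0.\]
The min-max principle for $e^{-\Delta_N}$ then shows that $\limsup_N\gamma\lambda^N_k\leq\lambda_k$.

Suppose (R) fails. Along a subsequence there are uniformly bounded $v^N\wto0$ with $\|v^N\|_2=1$ and $\cE^N(v^N)\leq C$. By Jensen's inequality, $\ip{v^N}{e^{-\Delta_N}v^N}\geq e^{-C}$. We can also arrange that $\ip{v^N}{f^N_j}\to0$. Let $k$ be the number of eigenvalues of $\Delta$ in $[0,C]$. Using the span of $f^N_0,\dots,f^N_{k-1},v^N$, we obtain $\limsup\gamma\lambda^N_k\leq C<\lambda_k$ along this subsequence.

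Now suppose (R) holds, and that along a subsequence $\gamma\lambda^N_j\to l_j<\infty$ for all $j\leq k$. We may assume that corresponding orthonormal eigenfunctions satisfy $\varphi^N_j\wto\psi_j$. Since $Q^N_\gamma\varphi^N_j=(e^{-l_j}+o(1))\varphi^N_j$, Lemma \ref{smooth}(ii) shows that this convergence is strong and that $P_1\psi_j=e^{-l_j}\psi_j$. The squares $(\varphi^N_j)^2\leq CQ^N_\gamma((\varphi^N_j)^2)$ are uniformly integrable by Lemma \ref{ui}(i). Hence the $\psi_j$ are orthonormal, and $l_k\geq\lambda_k$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Statements (a) and (b) are equivalent by Lemma \ref{ui}(ii) and Propositions \ref{split} and \ref{eig}.

\begin{proof}[Proof that (a) implies (c)]
By Lemma \ref{ui}(i) and a diagonal argument, we can pass to a subsequence along which $P_N^{\lfloor\gamma/j\rfloor}h^N$ converges weakly to a density $k_j$, for every $j\geq1$. If $m/\gamma\to t>1/j$, then Lemma \ref{smooth}(ii) gives
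\begin{equation}\label{llt}
Q^N_mh^N=Q^N_{m-\lfloor\gamma/j\rfloor}P_N^{\lfloor\gamma/j\rfloor}h^N\to P_{t-1/j}k_j=:h_t.
\end{equation}
The limit does not depend on $j$, and $h=(h_t)$ is an entrance law. If $p>1$, the functions in \eqref{llt} are uniformly bounded by (B).

If $t<\tm^p(h;\eps)$, then $\liminf_N\|Q^N_{\gamma t}h^N-1\|_p\geq\|h_t-1\|_p>\eps$. It remains to show that, for $t>s>\tm^p(h;\eps)$,
\begin{equation}\label{strict}
\limsup_N\|Q^N_{\gamma t}h^N-1\|_p<\eps.
\end{equation}
Set $f:=h_s-1$, so that $\|f\|_p\leq\eps$. For $p<\infty$, the norms in \eqref{strict} converge to $\|P_{t-s}f\|_p$ by \eqref{llt}, and this is less than $\eps$ by Lemma \ref{limit}(i).

For $p=\infty$, let $k^N$ be the density of a point mass at a vertex where $|Q^N_{\gamma t}h^N-1|$ is maximal. With $r:=(t-s)/2$ and $n:=\lfloor\gamma r\rfloor$,
\[\|Q^N_{\gamma t}h^N-1\|_\infty=|\ip{P_N^nk^N}{Q^N_{\gamma t-n}h^N-1}|.\]
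By Lemma \ref{ui}(i) and \eqref{llt}, each limit point of the right-hand side equals $|\ip{k}{P_rf}|$ for some density $k$. Since $|P_rf|<\eps$ a.e.\ by Lemma \ref{limit}(i), this proves \eqref{strict}.
\end{proof}

\begin{proof}[Proof that (c) implies (a)]
The convergence of mixing times in \eqref{cconv}, for thresholds $\eps>\|h_s-1\|_p$, implies that
\begin{equation}\label{star}
\limsup_N\|Q^N_{\gamma t}h^N-1\|_p\leq\|h_s-1\|_p,\qquad0<s<t.
\end{equation}
Let $u^N\wto0$ be uniformly bounded. After subtracting the means, which tend to $0$, and multiplying by a constant, we may assume that $1+u^N$ is a density. By Lemma \ref{smooth}(i), the only possible limiting entrance law is the constant $1$. So $\|Q^N_{\gamma t}u^N\|_1\to0$, and (R) holds by Lemma \ref{smooth}(iii).

If $p>1$, apply \eqref{star} to densities attaining $D^N_p(\gamma t)$. This gives the hypothesis of Lemma \ref{ui}(iii), and so (B) and (T) hold.

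If $p=1$, suppose that (T) fails, so that $\pi^N(A_N)\to1$ and $H_N(A_N)\geq c>0$ along a subsequence. Set $t:=c/4$. By \eqref{hit}, there are densities $h^N$ with $\ip{Q^N_{\gamma t}h^N}{1_{A_N^c}}\geq3/4-o(1)$. Consequently,
\begin{equation}\label{far}
\liminf_N\|Q^N_{\gamma t}(h^N-g)\|_1\geq3/4,\qquad\forall g\in C_b(F).
\end{equation}
Pass to a subsequence and an entrance law $h$ as in (c). Since $P_{t/2}h_r\to h_{t/2}$ in $L^1(\pi)$ as $r\to0$, there is a bounded continuous density $g$ with $\|h_{t/2}-P_{t/2}g\|_1\leq1/2$. Let $g^N$ be $g$ renormalized on $V_N$. For a small constant $a>0$, the functions $1+a(h^N-g^N)$ are densities, and their only possible limiting entrance law is $(1+a(h_s-P_sg))_{s>0}$. Applying \eqref{star} to them with $s=t/2$ contradicts \eqref{far}.

In both cases, (H) now follows from Proposition \ref{split}.
\end{proof}

\begin{proof}[Proof of \eqref{worst}]
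Any entrance law satisfies $\|h_{t+r}-1\|_p\leq D_p(t)$ for all $r>0$, so $\tm^p(h;\eps)\leq\tm^p(F;\eps)$. Applying (c) to densities attaining $\tm^p(G^N;\eps)$ gives the upper bound in \eqref{worst}. The lower bound is \eqref{lower}.

The limit is finite for $p=1$ by Lemma \ref{limit}(ii). For $p>1$, we have $D_p(t+1)\leq(1+D_\infty(1))D_1(t)$, and $D_\infty(1)<\infty$ by (B) and \eqref{lower}. Finally, taking $h=1_A/\pi(A)$ with $0<\pi(A)\leq1/2$ shows that $\lim_{t\to0}D_p(t)\geq1$.
\end{proof}

\section{Necessity of the conditions}\label{nec}

In this section we examine how much of statement (c) is needed to recover (a).

\subsection{Worst-case mixing times}

\begin{thm}\label{conv}
Suppose that \eqref{worst} holds.\\
(i) If $p>1$ and $D_p(t)<\infty$ for every $t>0$, then (B) holds.\\
(ii) If $p=1$ and
\begin{equation}\label{steep}
\limsup_{t\to0}t^{-1}(2-D_1(t))=\infty,
\end{equation}
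then (T) holds.\\
In either case, if (R) also holds, then so do statements (a)--(c) of Theorem \ref{main}.
\end{thm}
\begin{proof}
As at \eqref{star}, we have $\limsup_ND^N_p(2\gamma t)\leq D_p(t)$. Thus (i) follows from Lemma \ref{ui}(iii). For (ii), suppose that $\pi^N(A_N)\to1$ and $H_N(A_N)\geq c>0$ along a subsequence. By \eqref{hit}, $\min_xQ^N_{2\gamma t}1_{A_N}(x)\leq2t/c+o(1)$. Hence $D_1(t)\geq2-4t/c$ for every $t$, contradicting \eqref{steep}. The last claim follows from Lemma \ref{ui}(ii) and Proposition \ref{split}.
\end{proof}

\subsection{Distinguished starting points}

\begin{propn}
If $1<p<\infty$, then Theorem \ref{main} remains true when (c) is restricted to point masses.
\end{propn}
\begin{proof}
Condition (B) follows as before, so we need only prove (R). Let $h^N$ be the density of a point mass at $x_N$, and pass to a subsequence as in (c). Then $f^N:=Q^N_{\gamma t}h^N-1$ is uniformly bounded and converges weakly to $f:=h_t-1$. Letting $s\uparrow t$ in \eqref{star} gives $\limsup\|f^N\|_p\leq\|f\|_p$. Choose uniformly bounded $k^N\to f$. Then $\|k^N\|_p\to\|f\|_p$ and $\liminf\|f^N+k^N\|_p\geq2\|f\|_p$, so uniform convexity gives $\|f^N-k^N\|_p\to0$.

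For uniformly bounded $u^N\wto0$, it follows that $Q^N_{\gamma t}u^N(x_N)=\ip{u^N}{1+f^N}\to0$. As the vertices $x_N$ were arbitrary, Lemma \ref{smooth}(iii) applies.
\end{proof}

For $p=1$, take the limit to be standard Brownian motion on $F=\T^d$, and consider the following condition.
\begin{itemize}
\item[(V)] Whenever $\phi_N(x_N)\to x$ along a subsequence, \eqref{cconv} holds along it for the point masses at $x_N$, with $p=1$ and $h_t=q_t(x,\cdot)$.
\end{itemize}
By compactness and translation invariance, (V) implies \eqref{worst} for $p=1$.

\begin{thm}
If $d\leq2$, then (V) implies (H). For every $d\geq3$, there are weighted graphs that satisfy Assumption \ref{A} and (V), but not (T).
\end{thm}
\begin{proof}[Proof for $d\leq2$]
For small $t$, we have $q_t(x,\cdot)>1$ on a ball $U$ about $x$ of radius of order $(t\log(1/t))^{1/2}$. Its volume $v(t)$ satisfies $v(t)/t\to\infty$ as $t\to0$. Since $2-D_1(t)\geq2v(t)$, Theorem \ref{conv}(ii) gives (T).

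Suppose (R) fails. Along a subsequence there are $u^N\wto0$ with $|u^N|\leq1$, $\cE^N(u^N)\leq C$ and $\pi^N(|u^N|\geq c)\geq c>0$. By the last bound in \eqref{spec}, there are vertices $x_N$ with $|u^N(x_N)|\geq c$ such that $f^N:=q^N_{\gamma t}(x_N,\cdot)$ satisfies
\begin{equation}\label{osc}
\ip{f^N}{(u^N-u^N(x_N))^2}\leq2Ct/c+o(1).
\end{equation}
We may assume that $\phi_N(x_N)\to x$. Any weak limit point of $(1-f^N)_+$ dominates $(1-q_t(x,\cdot))_+$, and by \eqref{star} its integral is no larger. The two are therefore equal, and the integral of $(1-f^N)_+$ over $\phi_N^{-1}(U)$ tends to $0$. So does that of $u^N$. Hence the left-hand side of \eqref{osc} is at least $c^2v(t)-o(1)$, which is impossible for small $t$. Thus (R) holds, and with it (H).
\end{proof}

\begin{proof}[Proof for $d\geq3$]
We add to the torus a trap that records the path of the walk, and releases the walk when it moves too fast. Let $\gamma:=dN^2$ and $\rho(t):=(\frac52t\log(1/t))^{1/2}$. Call a nearest neighbor path $w=(w_0=0,\dots,w_k)$ in $\Z^d$ \emph{admissible} if $k\leq\gamma t_0$ and
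\[|w_j-w_i|\leq N\rho((j-i)/\gamma)\qquad\text{whenever }j-i\geq\delta_N\gamma.\]
L\'evy's modulus of continuity is $(2t\log(1/t))^{1/2}$ in every dimension. By this and Donsker's theorem, if $t_0$ is small and $\delta_N\to0$ slowly, a simple random walk path of length $\lfloor\gamma t_0\rfloor$ is admissible with probability at least $1/2$ for large $N$.

Let $V_N$ be the disjoint union of $\T_N$ and the set of admissible paths, and define a chain $Y$ on $V_N$ as follows. On $\T_N$ it is the simple random walk. From a path, it appends a uniformly chosen step. It then moves to the new path if this is admissible, and otherwise to the endpoint of the new path, taken in $\T_N$. Let $\phi_N$ be the position or endpoint, divided by $N$ and reduced modulo $1$. From every starting point, $\phi_N(Y)$ is a rescaled simple random walk.

To obtain a reversible chain, give the edges of $\T_N$ weight $1$, and join each admissible path of length $k$ to its $2d$ successors by edges of weight $\eta^{\gamma-k}$. As $\eta\to0$ with $N$ fixed, $P_N$ tends to the transition matrix of $Y$, and $\pi^N$ tends to the uniform law on $\T_N$. Choose $\eta=\eta_N$ so small that the total variation errors in $\pi^N$, and in the law of the first $N^3$ steps from any vertex, tend to $0$. Then Assumption \ref{A} and the first convergence required in (V) hold, while (T) fails for $A_N=\T_N$.

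Now let $\phi_N(x_N)\to x$ and fix $t>0$. Take the law of $Y$ started from $x_N$, averaged over the times $\lfloor\gamma t\rfloor$ and $\lfloor\gamma t\rfloor+1$. Let $r^N$ be the density of its restriction to $\T_N$, and let $s^N\geq r^N$ be the corresponding density of the simple random walk. The $L^1$ distance from stationarity is $2\|(1-r^N)_+\|_1+o(1)$. We claim that $r^N$ can be replaced here by $s^N$. The local central limit theorem and the strict monotonicity of $D_1$ then give (V).

If $x_N\in\T_N$ or $t>t_0$, then $r^N=s^N$ for large $N$. Otherwise, the two agree outside the ball about $x$ of radius $\rho(t)+o(1)$. Inside the ball, note that a rescaled displacement exceeding $\rho(s)$ at a time $s<t$ forces $Y$ into $\T_N$. So, by the local central limit theorem, the lower limit of $r^N$ at $x+y$ is at least
\[I:=\int_{|z|>\rho(s)}g_s(z)g_{t-s}(y-z)\,dz,\]
where $g$ is the Gaussian kernel on $\mathbb{R}^d$. Write $y=a\rho(t)e$, with $a\in[0,1]$ and $|e|=1$. Take $s=bt$, where $b$ is the point of $[\frac1{10},\frac9{10}]$ nearest to $a^2$; then $(a-\sqrt b)^2/(1-b)\leq1/9$. Restricting the integral to the ball of radius $\sqrt t$ about $(\rho(s)+2\sqrt t)e$ gives
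\[I\geq t^{\frac54(1+\frac19)-\frac d2+o(1)}\qquad\text{as }t\to0,\]
uniformly in $y$. Since $25/18<d/2$, we have $I>1$ for all $t\leq t_0$, provided $t_0$ is small. Both $(1-r^N)_+$ and $(1-s^N)_+$ therefore tend to $0$ inside the ball, which proves the claim.
\end{proof}

\section{Examples}\label{ex}

\subsection{Graphs converging in the resistance metric}

Let $(F_0,R)$ be a compact resistance metric space with at least two points, and $\pi$ a probability measure on it of full support. The resistance form $(\cE,\mathcal F)$ is a Dirichlet form on $L^2(\pi)$, and we take $(P_t)$ to be its semigroup. For $x,y\in F_0$, the function $v_{xy}:=\frac12(R(y,\cdot)-R(x,\cdot))$ belongs to $\mathcal F$, and for all $f\in\mathcal F$,
\begin{equation}\label{rf}
|f(x)-f(y)|^2\leq R(x,y)\cE(f),\qquad\cE(v_{xy},f)=f(x)-f(y);
\end{equation}
see \cite[Chapters 3, 4 and 9]{Kig}. The same relations hold for $\cE^N$ and its resistance metric, which is $R^N(x,y):=\gamma^{-1}(\bE_x\sigma_y+\bE_y\sigma_x)$.

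Gromov-Prohorov convergence of $(V_N,R^N,\pi^N)$ to $(F_0,R,\pi)$ means that the spaces embed isometrically in a complete separable space $(F,R)$ in which $\pi^N\to\pi$ weakly \cite{GPW}. Unlike the Gromov-Hausdorff-Prohorov convergence used in \cite{CCF}, it places no restriction on sets of small measure. For trees, it was shown in \cite{ALW} to give convergence of finite-dimensional distributions.

\begin{thm}\label{res}
Suppose that $\gamma(N)\to\infty$ and $(V_N,R^N,\pi^N)\to(F_0,R,\pi)$ in the Gromov-Prohorov sense.\\
(i) For $p=1$, \eqref{worst} holds if and only if (T) holds. It is sufficient that the mean of $R^N$ under $\pi^N\otimes\pi^N$ converges to the mean of $R$ under $\pi\otimes\pi$.\\
(ii) For each $p>1$, \eqref{worst} holds if and only if (B) holds. It is sufficient that the diameters of $(V_N,R^N)$ are bounded.
\end{thm}
\begin{proof}
Let $(u^N)$ be uniformly bounded with bounded energy. By \eqref{rf}, these functions extend to uniformly bounded, uniformly $\frac12$-H\"older functions on $F$. A subsequence converges uniformly on compact sets to some $u\in C_b(F)$, and by tightness it converges strongly. This proves (R).

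To check Assumption \ref{A}, apply this to $u^N:=(\alpha+\Delta_N)^{-1}g$, where $\alpha>0$ and $g\in C_b(F)$. For $x,y\in F_0$, choose vertices $x_N\to x$ and $y_N\to y$. By \eqref{rf},
\[u^N(x_N)-u^N(y_N)=\ip{v_{x_Ny_N}}{g-\alpha u^N}.\]
By the triangle inequality, $v_{xy}$ is bounded on $F$ and $v_{x_Ny_N}\to v_{xy}$ uniformly. Hence $u(x)-u(y)=\ip{v_{xy}}{w}$, where $w:=g-\alpha u$ has mean zero. The first relation in \eqref{rf} gives a spectral gap, so $\Delta\tilde u=w$ has a solution. The second shows that $u-\tilde u$ is constant on $F_0$. Thus $u=(\alpha+\Delta)^{-1}g$. The spectral measures of $g$ for $\Delta_N$ therefore converge to that for $\Delta$, since their Stieltjes transforms do. Polarization and \eqref{spec} give Assumption \ref{A}.

Next, let $h\in L^2(\pi)$ be a density and $u=P_th$. Then $\cE(u)\leq t^{-1}\ip hu\leq t^{-1}\|u\|_\infty$. Every ball of radius $r$ in $F_0$ has measure at least some $b(r)>0$, and so contains a point where $u\leq1/b(r)$. By \eqref{rf}, $\|u\|_\infty\leq1/b(r)+(r\|u\|_\infty/t)^{1/2}$, which gives $\|u\|_\infty\leq2/b(r)+r/t$. Hence $M(t):=\|P_t\|_{1\to\infty}$ is finite, and is $o(1/t)$ as $t\to0$. Since $2-\|u-1\|_1=2\|u\wedge1\|_1\geq2/M(t)$, \eqref{steep} holds. Both equivalences now follow from Theorems \ref{main} and \ref{conv} and Proposition \ref{split}.

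For the sufficient conditions, bounding the Green function by its diagonal gives
\begin{equation}\label{green}
H_N(A)\leq\sum_{y\notin A}\pi^N(y)\min_{z\in A}R^N(y,z).
\end{equation}
If $\pi^N(A)\geq1/2$, this is at most $2\int_{A^c\times V_N}R^N\,d(\pi^N\otimes\pi^N)$. Convergence of the means makes $R^N$ uniformly integrable, and (T) follows. Finally, the proof of \cite[Lemma 6.1]{CHK} shows that $D^N_\infty(2m)\leq\gamma\max_{x,y}R^N(x,y)/(2m)$, which gives (B) when the diameters are bounded.
\end{proof}

\begin{rem}
Take unweighted trees with $N$ vertices and diameter $O(N^{1/2})$ that satisfy the hypothesis with $\gamma(N)=N^{3/2}$, such as a convergent realization of finite variance critical Galton-Watson trees. Attach a path of length $\ell_N=o(N)$. The Gromov-Hausdorff limit is unchanged only if $\ell_N=o(N^{1/2})$. The expected time to leave the path from its tip is $\ell_N^2$, so \eqref{green} shows that \eqref{worst} holds for $p=1$ if and only if $\ell_N=o(N^{3/4})$.
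\end{rem}

\subsection{Random conductances on the torus}

We now prove Theorem \ref{rcm}, with $\gamma=N^2$ and $\phi_N(x)=x/N$. If $p=1$, set $a(u):=u$ and $b_N:=1$. If $p>1$, set $a(u):=u/\log(1/u)$ and $b_N:=\log N$. The condition in the theorem then reads
\begin{equation}\label{tail}
\Phi(u)^{4d-2}=o\big(a(u)^{d/2}\big).
\end{equation}
Constants $c,C$ are deterministic, and `whp' means with probability tending to $1$. By the law of large numbers, $\pi^N\circ\phi_N^{-1}$ converges in probability to Lebesgue measure, and whp $\max_x\pi^N(x)\leq CN^{-d}$.

Following \cite{BP,Mat}, fix a small $\xi>0$ and call an edge \emph{open} if $\omega_e\geq\xi$. Write $B(x,n)$ for the closed $\ell^\infty$ ball. On $\Z^d$, with $\cC_\infty$ the infinite open cluster, each of the following events has probability at most $Ce^{-cn}$:
\begin{itemize}
\item the open cluster of $0$ is finite and has diameter at least $n$ \cite[Theorems 8.18 and 8.21]{Gri};
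\item the component of $0$ in $\Z^d\setminus\cC_\infty$ has diameter at least $n$ \cite[Proposition 2.3]{BP};
\item some two points of $\cC_\infty\cap B(0,n)$ are not joined by an open path in $B(0,2n)$ (see \cite[Lemma 7.89]{Gri} for $d\geq3$; for $d=2$ an open circuit in the annulus excludes this event).
\end{itemize}
On $\T_N$, let $L:=\lceil(\log N)^2\rceil$, and let $\cC$ be the set of vertices joined by an open path to distance $L$. The components of $\T_N\setminus\cC$ are called \emph{holes}. Let $\ell_x$ be the least $n\in[1,L]$ such that every hole meeting $B(x,1)$ lies in $B(x,n-1)$, and any two points of $\cC\cap B(x,n)$ are joined by an open path in $B(x,2n)$. Set $\ell_x:=L+1$ if there is no such $n$. This variable depends only on which edges of $B(x,3L)$ are open, and comparison with $\Z^d$ gives $\bP(\ell_x\geq n)\leq Ce^{-cn}$.

Thus whp $\max_x\ell_x\leq L$. The variables $\ell_z$ and $w_z:=\sum_{x:z\in B(x,2\ell_x)}\ell_x^d$ have bounded moments of all orders and range of dependence $O(L)$. By Chebyshev's inequality, the average over $z$ of any fixed power of either is whp at most a constant. In particular, whp $\#\cC\geq cN^d$. We work on these events from now on, and note that $\pi^N\geq cN^{-d}$ on $\cC$.

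\begin{lem}\label{holes}
If \eqref{tail} holds, then $\kappa_N:=H_N(\cC)$ satisfies $b_N\kappa_N\to0$ in probability.
\end{lem}
\begin{proof}
Let $x$ lie in a hole $U$, and let $v_x$ be the $(4d-2)$-th smallest edge weight in $B(x,\ell_x)$. For $y\in U$, let $yy'$ be the heaviest edge at $y$. Let $S$ be the set of vertices reachable from $\{y,y'\}$ through edges of weight at least $v_x$. If $S\subseteq U$, then each of the $2d-1$ coordinate lines through $y$ or $y'$ contains two boundary edges of $S$. These $4d-2$ edges lie in $B(x,\ell_x)$ and have weight less than $v_x$, which is impossible. Hence $R_{\rm eff}(y,U^c)\leq1/\omega_{yy'}+\#U/v_x$. The total weight at $y$ is at most $2d\,\omega_{yy'}$, so
\[\bE_x\sigma_\cC\leq\sum_{y\in U}2d\,\omega_{yy'}R_{\rm eff}(y,U^c)\leq C\ell_x^{2d}/v_x.\]

If $b_N\kappa_N>\delta$, there are thus $x$ and $n\leq L$ with $\ell_x=n$ and $v_x\leq u_n:=Cn^{2d}b_N/(\delta N^2)$. For large $N$ we have $u_n<\xi$. Conditioning $4d-2$ given edges to have weight at most $u_n$ then affects $\ell_x$ only by making them closed, which multiplies probabilities by at most a constant. A union bound gives a total probability of at most
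\[CN^d\sum_{n\leq L}n^{d(4d-2)}e^{-cn}\Phi(u_n)^{4d-2}.\]
By \eqref{tail}, $\Phi(u_n)^{4d-2}=o(1)\,n^{d^2}N^{-d}$, uniformly in $n\leq L$. The bound therefore tends to $0$.
\end{proof}

\begin{lem}\label{sob}
There are constants $\chi,\delta_0>0$ such that, whp,
\begin{equation}\label{profile}
H_N(A)\leq\kappa_N+C\pi^N(A^c)^\chi\qquad\text{whenever }\pi^N(A^c)\leq\delta_0.
\end{equation}
Moreover, (R) holds along any sequence of environments that lie in the above events and satisfy $\kappa_N\to0$ and $\pi^N\circ\phi_N^{-1}\to\pi$.
\end{lem}
\begin{proof}
Fix $r\in(2d/(d+2),2)$, define $r^*>2$ by $1/r^*=1/r-1/d$, and set $\chi:=1-2/r^*$. Write $|\cdot|_r$ for norms with respect to uniform probability measures. For a function $f$ on $\T_N$, let $\hat f(x)$ and $O(x)$ be its maximum and its oscillation on $\cC\cap B(x,\ell_x)$. This set contains $x$ if $x\in\cC$, and contains the outer boundary of every hole meeting $B(x,1)$. The sets belonging to neighbors $x,y$ therefore intersect, and $|\hat f(x)-\hat f(y)|\leq O(x)+O(y)$.

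Also, $O(x)^r\leq C\ell_x^d\sum_e|\nabla f(e)|^r$, where the sum is over open edges in $B(x,2\ell_x)$. Sum over $x$, and apply H\"older's inequality and the bound on the average of $w_z^{2/(2-r)}$. This gives
\begin{equation}\label{grad}
|\nabla\hat f|_r+|O|_r\leq CN^{-1}\cE^N(f)^{1/2}.
\end{equation}

Let $\Pi f$ be the function that equals $f$ on $\cC$ and is harmonic in the holes. The maximum principle gives $\hat f-O\leq\Pi f\leq\hat f$, and \eqref{fk} gives $\|f-\Pi f\|_2^2\leq\kappa_N\cE^N(f)$. So, if $(u^N)$ is uniformly bounded with bounded energy and $\kappa_N\to0$, then $\|u^N-\hat u^N\|_1\to0$. By \eqref{grad}, the $\hat u^N$ have uniformly bounded variation as step functions on $\T^d$, and so are precompact in $L^1(\T^d)$. Since $\pi^N\leq CN^{-d}$, every subsequence of $(u^N)$ has a strongly convergent subsequence. This proves (R).

Now suppose $f=0$ on $A$, where $\delta:=\pi^N(A^c)\leq\delta_0$. By \eqref{grad} and the Sobolev-Poincar\'e inequality on $\T_N$, the function $\hat f$ is within $C\cE^N(f)^{1/2}$ of its mean in $|\cdot|_{r^*}$. If $\delta_0$ is small, then $A\cap\cC$ has at least $cN^d$ points, and $|\hat f|\leq O$ there. This bounds the mean, and so
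\begin{equation}\label{sobolev}
|\hat f|_{r^*}\leq C\cE^N(f)^{1/2}.
\end{equation}

For $x\in\cC\setminus A$, let $g\geq0$ be the Green function that vanishes on $A$ and satisfies $\cE^N(g,f)=f(x)$ for all such $f$. Then $\|g\|_1=N^{-2}\bE_x\sigma_A$, and $\cE^N(g\wedge s)\leq\cE^N(g,g\wedge s)\leq s$ for $s>0$. Since $g$ is subharmonic off $x$, we have $g\leq\Pi g\leq\hat g$. Applying \eqref{sobolev} to $g\wedge s$ yields $\pi^N(g\geq s)\leq\min\{\delta,Cs^{-r^*/2}\}$, and so $\|g\|_1\leq C\delta^\chi$. For a general starting point, first wait until the walk hits $\cC$. This proves \eqref{profile}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rcm}]
We first check Assumption \ref{A}. Let $g\in C(\T^d)$ and $m/N^2\to s>0$. Couple the walk with the one on $\Z^d$ until it has moved distance $N/3$. The invariance principle (\cite[Theorem 2.1]{BP} and the paragraph following it) and translation invariance give
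\[\limsup_N\max_x\bE|P_N^mg(x)-P_sg(x/N)|\leq C\|g\|_\infty e^{-c/s}.\]
Split a rescaled time $t$ into $n$ nearly equal parts, and apply this bound to the functions $P_{jt/n}g$, $0\leq j<n$. As $P_N$ contracts $L^1(\pi^N)$ and $\pi^N\leq CN^{-d}$, the total expected error is asymptotically at most $C\|g\|_\infty ne^{-cn/t}$. Letting $n\to\infty$ shows that $\|Q^N_{\gamma t}g-P_tg\|_{L^1(\pi^N)}\to0$ in probability.

Suppose \eqref{tail} holds. A union bound then shows that whp $\min_x\pi^N(x)\geq N^{-C}$. Every subsequence has a further one along which, almost surely, all our whp events hold eventually, $b_N\kappa_N\to0$, and Assumption \ref{A} holds. (For the last, countably many $g$ and rational $t$ suffice, by \eqref{spec} and the monotonicity of $t\mapsto\ip{g}{e^{-t\Delta_N}g}$.) Lemma \ref{sob} then gives (R) and (T), and hence (H).

For $p>1$ we also need (B), which we obtain by the spectral profile argument of \cite{GMT}. For a density $h$, set $u:=e^{-t\Delta_N}h$ and $I(t):=\|u\|_2^2$. The function $(u-I/4)_+$ has squared norm at least $I/2$, and its support has measure at most $4/I$. By \eqref{fk} and \eqref{profile},
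\[-I'=2\cE^N(u)\geq\frac{I}{\kappa_N+CI^{-\chi}}\qquad\text{while }I\geq4/\delta_0.\]
As $I(0)\leq N^C$, the time for $I$ to fall to a level $K\geq4/\delta_0$ is at most $C\kappa_N\log N+CK^{-\chi}$. So, for each $t>0$, the kernel of $e^{-t\Delta_N}$ is bounded on the diagonal, uniformly in $N$. This operator is a Poisson mixture of powers of $P_N$, and $P_N^{2m}(x,x)$ decreases in $m$. Hence $P_N^{2\lfloor\gamma t\rfloor}(x,x)\leq3e^{-t\Delta_N}(x,x)$ for large $N$, and (B) follows by Cauchy-Schwarz. Theorem \ref{main} now gives the convergence in both cases.

Conversely, suppose that $\Phi(u_k)^{4d-2}\geq c\,a(u_k)^{d/2}$ for some $u_k\to0$. Fix $T,\delta>0$, and take $N=\lfloor(\delta/a(u_k))^{1/2}\rfloor$, so that $u_k\leq3\delta b_NN^{-2}$ for large $k$. We use the traps of \cite{BKM}: open edges whose $4d-2$ adjacent edges all have weight at most $u_k$. A given edge is a trap with probability at least $c\delta^{d/2}N^{-d}$, and there are $cN^d$ independent candidates. So a trap exists with probability bounded away from $0$ as $k\to\infty$.

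A walk started on a trap stays on it for $TN^2+1$ steps with probability at least $e^{-CT\delta b_N}$, while the two endpoints have $\pi^N$-measure $O(N^{-d})$. Therefore
\[D^N_1(TN^2)\geq2e^{-CT\delta}-o(1)\quad\text{if }p=1,\qquad D^N_p(TN^2)\geq cN^{d(1-1/p)-CT\delta}-1\quad\text{if }p>1.\]
For small $\delta$, the relevant bound eventually exceeds $\eps$. Taking $T>\tm^p(\T^d;\eps)$ shows that convergence in probability fails.
\end{proof}

\end{document}
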